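\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Symplectomorphism invariance without Viterbo restriction]{Symplectomorphism invariance of wrapped Fukaya categories without Viterbo restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Shende recently showed that symplectomorphic weakly Weinstein manifolds have equivalent wrapped Fukaya categories. Their proof rests on Viterbo restriction and its functoriality. Here we give a proof which needs neither: exact symplectomorphic manifolds have the same contactization, and a change of coordinates exhibits both of their stabilizations as sectors in its symplectization. For the stabilizations, the equivalence holds with no Weinstein hypothesis. We also reprove Hu and Shende's pointwise criterion for the existence of an exact symplectomorphism, replacing their four Moser flows by one.
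\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

By a \emph{Liouville manifold} $(Y,\lambda)$ we always mean one of finite type. Thus $d\lambda$ is symplectic, the vector field $Z$ with $\iota_Zd\lambda=\lambda$ is complete, and some proper function $\eta:Y\to[0,\infty)$ has $Z\eta>0$ off a compact set. A diffeomorphism $F:(Y,\lambda)\to(Y',\lambda')$ is an \emph{exact symplectomorphism} if $F^*\lambda'=\lambda+df$; nothing is asked of $f$ at infinity.

A \emph{Liouville sector} is an exact symplectic manifold with boundary which is cylindrical at infinity, and whose boundary carries a function $I$ with $ZI=I$ at infinity and with outward pointing Hamiltonian vector field. An inclusion of sectors is \emph{trivial} if the smaller can be deformed to the larger through subsectors \cite[Def.~2.4]{GPS1}. The \emph{stabilization} of a Liouville manifold $Y$ is the sector $Y\times T^*[0,1]$.

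Symplectomorphic Liouville manifolds are always exact symplectomorphic \cite[Lemma~11.2]{CE}, but they need not be deformation equivalent \cite{Courte}. So deformation invariance does not by itself make a Floer theoretic invariant depend only on the symplectic form. For symplectic homology, the stronger invariance goes back to \cite{Seidel,McLean}. For the wrapped Fukaya category, it is due to Hu and Shende \cite{HS}.

We write $\Fuk$ for twisted complexes on the wrapped Fukaya category of \cite{GPS1,GPS2}. The term \emph{weakly Weinstein} refers, as in \cite{HS}, to the hypothesis of the generation theorem of \cite{GPS2}: the core is mostly Lagrangian, and each component of its smooth locus has a generalized cocore, that is, a properly embedded Lagrangian disk crossing the core once, transversely, in that component. The main purpose of this note is to give a simpler proof of:

\begin{theorem}[{\cite[Theorem~1.1]{HS}}]\label{thm:main}
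If two weakly Weinstein manifolds $(Y,\lambda)$ and $(Y',\lambda')$ are symplectomorphic, then $\Fuk(Y,\lambda)\simeq\Fuk(Y',\lambda')$.
\end{theorem}

We use the following three standard facts, and no other Floer theory.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Inclusions of Liouville sectors induce functors on $\Fuk$, compatibly with composition \cite[\S3]{GPS1}.
\item\label{F2} Trivial inclusions and deformations of Liouville sectors induce equivalences \cite[Lemma~3.33]{GPS1}, \cite[\S1.1]{GPS2}.
\item\label{F3} For $Y$ weakly Weinstein, multiplication by a cotangent fiber is an equivalence $\Fuk(Y)\to\Fuk(Y\times T^*[0,1])$. (It is fully faithful by \cite[Theorem~1.5]{GPS2}, and its image generates by \cite[Theorem~1.14]{GPS2}.)
\end{enumerate}

The proof in \cite{HS} uses all three, and more. It interpolates between the two Liouville forms, so that four interleaved domains become Liouville subdomains of one another. It then applies the Viterbo restriction functors of \cite{GPS2}. To define these, one must know that a certain nontrivial inclusion of sectors induces an equivalence, and invert it; one must then check that the resulting functors compose.

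We keep the idea of interleaving, which is also how one treats symplectic homology, and dispense with the other steps. The point is that the contactization of $(Y,\lambda)$ does not change when an exact form is added to $\lambda$. Its symplectization therefore contains deformed copies of both stabilizations, and these can be interleaved directly. The equivalence is induced by the inclusion of one copy in another. Since \ref{F3} enters only in the last line, we also obtain:

\begin{theorem}\label{thm:stable}
If two arbitrary Liouville manifolds $(Y,\lambda)$ and $(Y',\lambda')$ are symplectomorphic, then
\[
\Fuk(Y\times T^*[0,1])\simeq\Fuk(Y'\times T^*[0,1]).
\]
\end{theorem}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:stable} occupy Sections~\ref{sec:slabs} and~\ref{sec:main}.

In the applications to mirror symmetry \cite{HS,HSice}, the symplectomorphism is supplied by a pointwise criterion, whose proof can also be shortened. Let $(X,\beta)$ be a Liouville manifold with Liouville field $Z$, let $J$ be an almost complex structure compatible with $d\beta$, and take norms in the metric $g=d\beta(\cdot,J\cdot)$. Let $R:X\to[1,\infty)$ be a smooth proper function satisfying $\beta=-dR\circ J$ and $ZR\le R$ off a compact set. For a symplectic form $\omega$, let $\|\omega^{-1}\|$ be the pointwise norm of the inverse of $v\mapsto\iota_v\omega$.

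\begin{theorem}[{\cite[Theorem~1.4]{HS}}]\label{thm:criterion}
Let $\omega=d\alpha$ be a symplectic form on $X$ with $\omega(v,Jv)\ge0$ for all $v$. Let $C>0$, and let $B:[1,\infty)\to(0,\infty)$ be smooth with $\int_1^\infty rB(r)^{-2}\,dr=\infty$. Assume that, off a compact set,
\[
B(R)\ge R\qquad\text{and}\qquad\|\omega^{-1}\|\le CB(R).
\]
Then $F^*\alpha-\beta$ is exact for some diffeomorphism $F$ of $X$ which is smoothly isotopic to the identity.
\end{theorem}

In \cite{HS} this is proved by composing four Moser flows, built from two specially chosen weight functions of $R$. In Section~\ref{sec:criterion}, which is independent of the rest, we use one flow and no weights.

\subsection*{AI Statement}
This note, including its proofs, was written by the AI model Claude. The proofs have not been formalized.

\section{Sectors from the contactization}\label{sec:slabs}

For a Liouville manifold $(Y,\lambda)$, consider the contactization and its symplectization:
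\[
V=Y\times\R_z,\qquad M=V\times\R_t,\qquad\theta=e^{-t}(\lambda+dz).
\]
With this sign, the convex end of $M$ is $t\to-\infty$. Call a subset of $M$ \emph{small} if it is contained in $K\times(-\infty,c]$ for some compact $K\subset V$ and some $c\in\R$.

It is familiar from \cite{GPS1,GPS2} that a copy of $Y\times T^*[0,1]$ appears near any Liouville hypersurface with completion $Y$. The next lemma is a global version of this picture for $Y\times\{0\}\subset V$.

\begin{lemma}\label{lem:slabs}
There is a submersion $q:M\to\R$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A subset of $M$ is small if and only if $q$ is bounded above on it.
\item For $a<b$, the \emph{slab} $(q^{-1}[a,b],\theta)$ is a Liouville sector, deformation equivalent to $Y\times T^*[0,1]$. Every inclusion between slabs is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi^t$ be the flow of $Z$. The vector field $\xi=Z+z\partial_z$ on $V$ has the complete flow $\rho^t(y,z)=(\varphi^t(y),e^tz)$. The function $\eta+z^2$ is proper, and its derivative $Z\eta+2z^2$ along $\xi$ is positive off a compact set. So if $D\subset V$ is a large sublevel set of it, the flow identifies $V\setminus\inte D$ with $\partial D\times[0,\infty)$. Put
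\[
\tau(v)=\inf\{t: v\in\rho^t(D)\}\in[-\infty,\infty).
\]
Then $\tau\circ\rho^t=\tau+t$, and the sets $\{\tau\le c\}=\rho^c(D)$ form a compact exhaustion of $V$. Choose a smooth $u:V\to\R$ which agrees with $\tau$ off a compact set. Thus $\xi u=1$ off a compact set, and $u-\max(\tau,0)$ is bounded. Define a diffeomorphism $\Psi:V\times\R\to M$ and the function $q$ by
\[
\Psi(v,t)=(\rho^t(v),t),\qquad q\circ\Psi=t+u(v).
\]

(a) The value $q(p,t)=t+u(\rho^{-t}(p))$ differs by a uniformly bounded amount from
\[
t+\max(\tau(p)-t,\,0)=\max(\tau(p),\,t).
\]
The latter function is bounded above exactly on the small sets.

(b) As $(\varphi^t)^*\lambda=e^t\lambda$ and $\lambda(Z)=0$, we have
\[
\Psi^*\theta=e^{-t}\bigl(e^t\lambda+d(e^tz)\bigr)=\lambda+z\,dt+dz.
\]
For $s\in[0,1]$, define on $V\times\R$
\[
\theta_s=\lambda+z\,dt+s\,dz,\qquad q_s=t+su,\qquad \Sigma_s=\{a\le q_s\le b\}.
\]
Then $(\Sigma_0,\theta_0)$ is $Y\times T^*[a,b]\cong Y\times T^*[0,1]$, and $\Psi$ identifies $(\Sigma_1,\theta_1)$ with the slab. It remains to see that this is a family of sectors.

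The symplectic form $d\theta_s=d\lambda+dz\wedge dt$ does not depend on $s$, and the Liouville field is $Z_s=\xi-s\partial_t$. Hence $Z_sq_s=s(\xi u-1)$. So the coordinates $(v,q_s)$ identify $\Sigma_s$ with $V\times[a,b]$, and identify $Z_s$ with $\xi$ off a compact set independent of $s$. Thus the $\Sigma_s$ are all cylindrical at infinity, with the same end.

The function $z$ satisfies $Z_sz=z$. Its Hamiltonian vector field is $\partial_t$, and $\partial_tq_s=1$. So we may take $I=z$ on $\{q_s=b\}$ and $I=-z$ on $\{q_s=a\}$.

Finally, moving $a$ and $b$ deforms a slab to any larger one through subsectors.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:stable}}\label{sec:main}

By \cite[Lemma~11.2]{CE}, a symplectomorphism between finite type Liouville manifolds can be isotoped to an exact one. So we may assume $Y'=Y$ and $\lambda'=\lambda+df$. The shear
\[
(y,z,t)\longmapsto(y,\,z+f(y),\,t)
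\]
pulls $e^{-t}(\lambda+dz)$ back to $e^{-t}(\lambda'+dz)$, and both it and its inverse preserve small sets. Applying Lemma~\ref{lem:slabs} to $\lambda$ and to $\lambda'$ therefore gives two functions $q$ and $q'$ on the same $(M,\theta)$.

By part (a), each of $q,q'$ is bounded above on every sublevel set of the other. So we can successively choose sublevel sets $U_1\subset U_2\subset\dots\subset U_8$, each in the interior of the next, of the functions
\[
q',\ q,\ q',\ q,\qquad q,\ q',\ q,\ q'
\]
in this order. Put $T_k=U_{5+k}\setminus\inte U_{4-k}$ for $k=0,1,2,3$. Then
\[
T_0\subset T_1\subset T_2\subset T_3,
\]
where $T_0,T_2$ are slabs for $q$ and $T_1,T_3$ are slabs for $q'$. By \ref{F1} we have functors
\[
\Fuk(T_0)\xrightarrow{\ i\ }\Fuk(T_1)\xrightarrow{\ j\ }\Fuk(T_2)\xrightarrow{\ k\ }\Fuk(T_3).
\]
By part (b) and \ref{F2}, the composites $j\circ i$ and $k\circ j$ are equivalences. So on cohomology categories $j$ has both a right and a left inverse, and it is an equivalence. Using (b) and \ref{F2} once more,
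\[
\Fuk\bigl((Y,\lambda')\times T^*[0,1]\bigr)\simeq\Fuk(T_1)\simeq\Fuk(T_2)\simeq\Fuk\bigl((Y,\lambda)\times T^*[0,1]\bigr).
\]
This is Theorem~\ref{thm:stable}. Theorem~\ref{thm:main} follows by applying \ref{F3} at both ends. \qed

\begin{remark}
Any grading and orientation data are understood to be transported by the symplectomorphism. They pass from $Y$ to $M$, and so to all slabs, by the splitting $TM\cong\ker(\lambda+dz)\oplus\mathbb C\cong TY\oplus\mathbb C$. This splitting is preserved by the shear, and its pullback by $\Psi$ is homotopic to the product splitting of $Y\times T^*\R$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:stable} holds, with this proof, for every invariant of sectors satisfying \ref{F1} and \ref{F2}. Invariants of this kind are studied in \cite{LST}.
\end{remark}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

The plan is to apply Moser's method \cite{Moser} along the whole ray $\alpha+t\beta$, $t\ge0$, and to remove the factor $t$ using the Liouville flow $\psi^s$ of $\beta$. If $\alpha$ is cut off near the core at some large time, the resulting diffeomorphisms are eventually constant on each compact set.

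Replacing $B$ by $\max(C,1)B$, we may assume $C=1$. Choose $r_0$ such that, on $\{R\ge r_0\}$, all the hypotheses at infinity hold and $Z\ne0$. On this set
\begin{equation}\label{eq:gradient}
g(Z,\cdot)=\beta\circ J=dR,\qquad 0<|Z|^2=ZR\le R.
\end{equation}
Let $D=\{R\le r_0\}$. Take a compactly supported $\chi:X\to[0,1]$ equal to $1$ near $D$, and put $K=\supp\chi$. Choose $t_1>t_0>\max\|d\chi\wedge\alpha\|$, and a smooth $\kappa:\R\to[0,1]$ which is $0$ for $t\le t_0$ and $1$ for $t\ge t_1$. Our path is
\[
\mu_t=(1-\kappa(t)\chi)\,\alpha+t\beta,\qquad t\in[0,\infty).
\]
Each $d\mu_t$ is symplectic: $d\mu_0=\omega$, while for $t>0$ and $v\ne0$,
\[
d\mu_t(v,Jv)\ge t|v|^2-\kappa(t)\,(d\chi\wedge\alpha)(v,Jv)>0.
\]
Define the Moser vector field $v_t$ by $\iota_{v_t}d\mu_t=-\dot\mu_t$.

\subsection{The flow exists}
Put $S(r)=\int_1^r xB(x)^{-2}\,dx$, so that $S(r)\to\infty$. Both this integral and the separate monotonicity of $R$ and of (a weighted form of) $tR$ are used in \cite[\S4]{HS}. What makes weights unnecessary is that $S(R)$ and $tR$ combine into one monotone quantity.

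\begin{lemma}\label{lem:monotone}
Along an integral curve of $v_t$ in $X\setminus K$, the function $R$ is nonincreasing, and
\[
E=S(R)+\tfrac12(1+tR)^2
\]
is nondecreasing.
\end{lemma}

\begin{proof}
Write $v=v_t$ and $B=B(R)$, and define the vector $w$ by $g(w,\cdot)=\omega(v,J\cdot)$. The hypotheses on $\omega$ give
\[
g(v,w)\ge0,\qquad |v|\le B|w|.
\]
Off $K$ the Moser equation is $\iota_v(\omega+t\,d\beta)=-\beta$. Composed with $J$, it reads $w+tv=-Z$. By \eqref{eq:gradient}, along an integral curve we have $-\dot R=-g(Z,v)=g(v,w)+t|v|^2$, so
\[
0\le-\dot R\le(B+tB^2)|w|^2.
\]
Again by \eqref{eq:gradient},
\[
\frac d{dt}(tR)=R+t\dot R\ge g(Z,Z+tv)=g(w+tv,w)\ge|w|^2.
\]
Since $R\le B$, these combine to give
\[
-\frac d{dt}S(R)=-\frac R{B^2}\dot R\le\Bigl(\frac RB+tR\Bigr)|w|^2\le(1+tR)\frac d{dt}(tR).\qedhere
\]
\end{proof}

Fix a bounded time interval. By the lemma and the compactness of $K$, there is a constant $c$ such that $\dot R\le c$ and $\dot E\ge-c$ along all integral curves in $X$. The first inequality bounds $R$ in forward time. The second bounds $E\ge S(R)$, and hence $R$, in backward time. As $R$ is proper, $v_t$ integrates to diffeomorphisms $\phi_t$ of $X$ for all $t\ge0$, with $\phi_0$ the identity. Cartan's formula gives
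\begin{equation}\label{eq:moser}
\phi_t^*\mu_t=\alpha+dH_t,\qquad H_t=\int_0^t\mu_s(v_s)\circ\phi_s\,ds.
\end{equation}

\subsection{The limit}
For $t\ge t_1$ the Moser equation reads
\[
\iota_{tv_t}\bigl(d\beta+t^{-1}d((1-\chi)\alpha)\bigr)=-\beta.
\]
So $tv_t\to-Z$ uniformly on compact sets as $t\to\infty$. On $D$ we have exactly $\mu_t=t\beta$ and $v_t=-Z/t$ for $t\ge t_1$; in particular no integral curve leaves $D$ after time $t_1$. Consider the isotopy
\[
G_t=\psi^{\kappa(t)\log t}\circ\phi_t,\qquad G_0=\mathrm{id},
\]
and fix a compact set $L\subset X$.

We claim that $\phi_t(L)\subset D$ for all large $t$. Choose $r$ with $K\cup\phi_{t_1}(L)\subset\{R<r\}$. By Lemma~\ref{lem:monotone}, $\phi_t(L)\subset\{R\le r\}$ for $t\ge t_1$. On the compact set $\{r_0\le R\le r\}$ we have $ZR>0$, so there is $\epsilon>0$ with $v_tR\le-\epsilon/t$ on this set for all large $t$. Since $\int^\infty dt/t=\infty$, the claim follows.

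For large $t$, then, the curves $\phi_t(x)$ with $x\in L$ follow $-Z/t$, and along them $\mu_t(v_t)=-\beta(Z)=0$. So $G_t$ and $H_t$ are eventually independent of $t$ on $L$. By \eqref{eq:moser}, they then satisfy on $L$
\[
G_t^*\beta=\phi_t^*(t\beta)=\phi_t^*\mu_t=\alpha+dH_t.
\]
Likewise, \eqref{eq:gradient} shows that $\psi^{-\log t}(L)\subset D$ for large $t$. From then on, $t\mapsto\psi^{-\log t}(x)$ is an integral curve of $v_t$ for each $x\in L$. So $G_t^{-1}=\phi_t^{-1}\circ\psi^{-\log t}$ is also eventually independent of $t$ on $L$.

As $L$ was arbitrary, the limits $G=\lim G_t$, $F=\lim G_t^{-1}$ and $H=\lim H_t$ exist and are smooth, $F$ is inverse to $G$, and $G^*\beta=\alpha+dH$. Therefore
\[
F^*\alpha=\beta-d(H\circ F).
\]
The family $G^{-1}_{s/(1-s)}$, $s\in[0,1)$, is constant in $s$ near $s=1$ on each compact set. So it extends to a smooth isotopy from the identity to $F$. \qed

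\end{document}
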